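\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\softO}{\widetilde O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Sparse Arborescence Preservers under Multiple Edge Failures,\\
with the Optimal Ratio for Two Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

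\begin{document}
\maketitle

\begin{abstract}
An $(\alpha,k)$-preserver of a rooted directed graph with edge costs is a
subgraph that, after any deletion of at most $k$ edges, contains a spanning
arborescence within a factor $\alpha$ of the cheapest surviving one.
Dey and Kavitha~\cite{dk} construct a $(2,1)$-preserver with $O(n^{3/2})$
edges and ask for sparse exact or approximate preservers when $k>1$.
We show that sparse exact preservers do not exist in general, that sparse
approximate ones do, and that for two failures the threshold is exactly $3/2$.
Every ratio below $3/2$ requires $\Omega(n^2)$ edges, even with costs in
$\{0,1\}$. For every fixed $\eps>0$, the ratio $3/2+\eps$ is attained with
$\softO(n)$ edges. Here $\softO$ hides powers of $\log n$ and one factor
logarithmic in the range of the costs. For every fixed $k$, we obtain the
ratio $k+\eps$ with $\softO(n)$ edges, and we prove that almost-linear
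size forces a ratio of $\Omega(\log k)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A minimum-cost arborescence is the cheapest way to reach every vertex of a
directed network from one root. When a few edges fail, the cheapest
replacement can differ from it in many places. We would like to choose, in
advance, one sparse subgraph that contains a good replacement whichever
edges fail. For minimum spanning trees in undirected graphs, $O(kn)$ edges
handle $k$ failures with no loss in cost~\cite{dk}. Directed graphs turn
out to behave differently.

Let $G=(V,E)$ be a directed graph with $n\geq2$ vertices, a root $r$, and
costs $c(e)\in\{0\}\cup[1,W]$. We exclude loops and parallel edges, and
allow opposite edges. For a spanning subgraph $X$, let $\opt(X)$ be the
minimum cost of a spanning arborescence of $X$ rooted at $r$, or $\infty$
if there is none. Equivalently, $\opt(X)$ is the minimum cost of an edge
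set in which $r$ reaches every vertex. A spanning subgraph $H\subseteq G$
is an \emph{$(\alpha,k)$-preserver} if
\begin{equation}\label{eq:def}
 \opt(H-F)\leq\alpha\cdot\opt(G-F)
 \qquad(F\subseteq E,\ |F|\leq k).
\end{equation}
It is \emph{exact} if $\alpha=1$. Logarithms have base two. For fixed $k$
and $\eps$, we write $\softO(n)$ for $n(\log n)^{O(1)}\log(nW)$.

\subsection{Known bounds and the open question}

When all costs are equal, condition~\eqref{eq:def} only concerns
reachability from $r$. Baswana, Choudhary, and Roditty~\cite{bcr} preserve
this reachability with $2^kn$ edges. Dey and Kavitha~\cite{dk} introduced
the problem with costs. They construct a $(2,1)$-preserver with
$O(n^{3/2})$ edges, for arbitrary nonnegative costs~\cite[Theorem 1.1]{dk}.
Their subgraph consists of an optimal arborescence and one replacement
path for each of its edges.

They leave open the existence of sparse exact or approximate preservers
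for $k>1$~\cite[Section 5]{dk}. We know of no earlier subquadratic bound
for any constant ratio, and no superlinear lower bound, even for $k=2$.
Table~\ref{tab:bounds} compares their result with ours.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Result & Failures & Ratio & Edges\\
\midrule
\cite{bcr}, equal costs & $k$ & $1$ & at most $2^kn$\\
\cite{dk} & $1$ & $2$ & $O(n^{3/2})$\\
Theorem~\ref{thm:upper} & $2$ & $3/2+\eps$ & $\softO(n)$\\
Theorem~\ref{thm:lower} & $2$ & below $3/2$ & $\Omega(n^2)$\\
Theorem~\ref{thm:upper} & $k$ & $k+\eps$ & $\softO(n)$\\
Theorem~\ref{thm:lower} & $2^{d+1}-2$ & below $1+d/2$
   & $\Omega(n^{1+1/(2^d-1)})$\\
\bottomrule
\end{tabular}
\caption{Bounds for fixed $k$, $d$, and $\eps$. The $\softO(n)$ entries
contain a factor $\log(nW)$. The bound of~\cite{dk} does not depend on $W$.}
\label{tab:bounds}
\end{table}

\subsection{Our results}

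\begin{theorem}[Construction]\label{thm:upper}
Let $k\geq1$ and $0<\eps\leq1$. Every graph $G$ as above has a
$(k+\eps,k)$-preserver with
\[
 n\left(\frac{k\log(n+2)}{\eps}\right)^{O(k)}\log(nW)
\]
edges. For $k=2$, it has a $(3/2+\eps,2)$-preserver within the same bound.
For fixed $k$ and $\eps$, these preservers can be constructed with high
probability in polynomial time.
\end{theorem}

\begin{theorem}[Necessary edges]\label{thm:lower}
Fix integers $d\geq1$ and $k\geq2^{d+1}-2$, and a ratio
$1\leq\alpha<1+d/2$. For every sufficiently large $n$, there is an
$n$-vertex graph with costs in $\{0,1\}$ in which every
$(\alpha,k)$-preserver has $\Omega(n^{1+1/(2^d-1)})$ edges.
In particular, $\Omega(n^2)$ edges are necessary whenever $k\geq2$ and
$\alpha<3/2$.
\end{theorem}

Let $\alpha_k$ be the infimum of the ratios $\alpha$ for which all graphs
with $W\leq n$ have $(\alpha,k)$-preservers with $n^{1+o(1)}$ edges.
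Taking $d=\lfloor\log(k+2)\rfloor-1$ for $k\geq2$ gives the following.

\begin{corollary}[Threshold]\label{cor:threshold}
We have $\alpha_2=3/2$. For every fixed $k\geq2$,
\[
 \frac{1+\lfloor\log(k+2)\rfloor}{2}\leq\alpha_k\leq k.
\]
\end{corollary}

For two failures and polynomially bounded costs, the worst-case size thus
drops from quadratic to near-linear at one ratio. For $k\geq3$, the
theorems decide whether sparse exact and sparse constant-ratio preservers
exist, but they do not determine the best ratio.

\subsection{Earlier techniques and what is added here}

The reduction from arborescences to paths starts from the dual solution of
the Chu--Liu--Edmonds algorithm~\cite{cl,edmonds,fulkerson}. We add a
rounding of its laminar family, which leaves few possibilities for the
reduced costs after a failure. The ratio $3/2$ comes from an exchange
argument that uses a heavy-path decomposition~\cite{st}.

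The reduction needs sparse subgraphs that approximately preserve distances
from one source after failures. For one failure in a directed graph, such
subgraphs are due to Baswana, Choudhary, Hussain, and Roditty~\cite{bchr}.
We need several failures, and prove the required statement in
Section~\ref{sec:distance}. That proof adapts the following ideas.
\begin{itemize}
\item Lemma~\ref{lem:isolation} is a version with edge lengths of Marx's
anti-isolation lemma; see Pilipczuk and Wahlstr\"om~\cite[Lemma 4.3]{pw}.
Their proof uses important separators. Ours compares arrival times.
\item The lists in Lemma~\ref{lem:region} follow Cohen's least-element
lists~\cite{cohen}. Restricting incoming edges step by step, each time in
the current graph, follows~\cite{bcr}.
\item Lemma~\ref{lem:order} builds a hierarchy of vertex sets that stay well
connected after failures. Such hierarchies appear in the work of Long,
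Pettie, and Saranurak~\cite{lps} and of Hoppenworth, Saranurak, and
Wang~\cite{hsw}. Length-constrained versions are developed
in~\cite{hht,hlsw}, and vertex orders are derived from hierarchies
in~\cite{bbst}. We build ours from the greedy spanner rule~\cite{addjs},
multiplicative weights, and the directed low-diameter decomposition of
Bernstein, Nanongkai, and Wulff-Nilsen~\cite{bnw}.
\end{itemize}

\section{Technical overview}\label{sec:overview}

\subsection{Two failures select one edge of a complete bipartite graph}

Take two families of unit-cost edges, left and right. The root reaches
every left edge for free, every left edge leads to every right edge for
free, and every right edge leads to a hub. The hub has a free edge back to
the head of each unit-cost edge. Now fail two of the hub's edges, one on
each side. Every arborescence must then buy the two corresponding
unit-cost edges. If the free edge between them is available, they also lead
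to the hub, and the total cost is two. Otherwise a third unit-cost edge is
needed. Section~\ref{sec:lower} nests this example $d$ times, and each level
adds $1/2$ to the ratio.

\subsection{Paying twice for the cheaper of two paths}

After a change of costs, we may assume that $G$ contains a spanning forest
of cost zero with at most $k+1$ roots. Only these roots and the heads of
failed forest edges have to be connected. An optimal solution consists of
paths between these vertices. Paths that start or end at a root can be
preserved, since there are few roots.

With two failures, only one path can have neither end at a root. It runs
from the head $a$ of one failed edge to the head $b$ of the other.
Let $q$ be its cost, and let $p$ be the cost of the path into $a$.
We show how to replace it at an extra cost of $p$, and also at an extra
cost of $q$. The smaller of the two is at most half the optimum.
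Section~\ref{sec:construction} gives the details.

\subsection{Preserving distances from one source}

Suppose that no vertex of a set $I$ fails. We can then discard all but
polylogarithmically many incoming edges per vertex of $I$, on average,
with a small error for each visit of a path to $I$. We order the vertices
and do this for every dyadic interval of the order. The surviving vertices
form $O(k\log n)$ such intervals.

In an acyclic graph with a topological order, a path visits each interval
once. In a general graph it may return many times. We therefore construct
an order, together with a sparse set of shortcuts, so that every short
path can be rerouted to return only polylogarithmically often.

\section{The size lower bound}\label{sec:lower}

\subsection{The graph and its size}

Fix $d$, and let $m\geq1$ be an integer. We define graphs
$\Gamma_0,\ldots,\Gamma_d$, each with two marked vertices $\In$ and $\Out$.
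Let $n_j=|V(\Gamma_j)|$. The graph $\Gamma_0$ is a single edge
$\In\to\Out$ of cost one.

For $j\geq1$, put $N_j=mn_{j-1}$. The graph $\Gamma_j$ consists of two new
vertices $\In,\Out$, together with $N_j$ \emph{left} copies and $N_j$
\emph{right} copies of $\Gamma_{j-1}$. We call these copies its
\emph{children}. Add the following edges of cost zero:
\begin{enumerate}
\item $\In\to\In(A)$ for each left child $A$;
\item a \emph{link} $\Out(A)\to\In(B)$ for each left child $A$ and right
child $B$;
\item $\Out(B)\to\Out$ for each right child $B$;
\item a \emph{return edge} $\Out\to\Out(C)$ for each child $C$.
\end{enumerate}
Let $G=\Gamma_d$ and $r=\In(\Gamma_d)$. A copy of $\Gamma_j$ in $G$ has
\emph{level} $j$, as do the links between its children.

We have $n_j=2mn_{j-1}^2+2$. Hence $n_j=\Theta(m^{2^j-1})$ as $m$ grows.
There are $\Theta(n_d/n_j)$ copies of level $j\geq1$, each with
$N_j^2=\Theta(mn_j)$ links. So the number of links of each level is
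\begin{equation}\label{eq:links}
 \Theta(mn_d)=\Theta\bigl(n_d^{1+1/(2^d-1)}\bigr).
\end{equation}

\begin{lemma}\label{lem:gadget}
Every path from $\In$ to $\Out$ in $\Gamma_j$ costs at least $2^j$.
Every vertex of $\Gamma_j$ is reachable from $\{\In,\Out\}$ at cost zero.
\end{lemma}
\begin{proof}
Both claims are clear for $j=0$, and we use induction. A simple path that
ends at $\Out$ uses no edge leaving $\Out$. It therefore crosses one left
child and one right child, each from its $\In$ to its $\Out$. This gives
the first claim. The edges of types 1, 4, and 2 reach both marked vertices
of every child, which gives the second.
\end{proof}

\subsection{A failure set for every selection}

A \emph{selection} is made from the top down. The copy $\Gamma_d$ is
selected. In each selected copy of positive level, select one left child,
one right child, and the link between them. Let $F$ consist of the return
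edges into the selected children. Then $|F|=2^{d+1}-2$.

\begin{lemma}\label{lem:selection}
We have $\opt(G-F)\leq2^d$. If a spanning subgraph $H$ omits $g_j$ selected
links of level $j$, then
\[
 \opt(H-F)\geq2^d+\sum_{j=1}^d g_j2^{j-1}.
\]
\end{lemma}
\begin{proof}
We show by induction that a selected copy $C$ of level $j$ can be spanned
from $\In(C)$ in $C-F$ at cost $2^j$. Span its selected left child, follow
the selected link, span its selected right child, and continue to
$\Out(C)$. Both marked vertices of every other child are now reachable
for free. These children contain no failed edge, so
Lemma~\ref{lem:gadget} spans them for free.

For the lower bound, consider an arborescence of $(H-F)[C]$ rooted at
$\In(C)$. A selected child $C'$ can be entered only at $\In(C')$, since its
return edge has failed. The arborescence therefore contains an arborescence
of each selected child, rooted at that child's $\In$. Suppose that $H$
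omits the selected link of $C$. Then the path from $\In(C)$ to $\Out(C)$
crosses an unselected child, at an additional cost of at least $2^{j-1}$.
Induction on $j$ proves the bound.
\end{proof}

\subsection{Averaging over selections}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $H$ be an $(\alpha,k)$-preserver, and suppose that it contains a
fraction $\varphi_j$ of the links of level $j$. Make all choices in the
selection uniformly and independently. Exactly $2^{d-j}$ links of level $j$
are selected, and all links of that level are equally likely. Thus
$\mathbb E[g_j]=2^{d-j}(1-\varphi_j)$. Lemma~\ref{lem:selection} gives
\[
 \alpha\geq1+\frac12\sum_{j=1}^d(1-\varphi_j),
 \qquad\text{so}\qquad
 \sum_{j=1}^d\varphi_j\geq d+2-2\alpha>0.
\]
By~\eqref{eq:links}, $H$ has $\Omega(n_d^{1+1/(2^d-1)})$ edges.
For a given large $n$, take the largest $m$ with $n_d\leq n$.
Then $n_d=\Theta(n)$. Attach the remaining vertices to $r$ as leaves, by
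edges of cost zero. This does not affect the argument.
\end{proof}

\section{The construction}\label{sec:construction}

This section proves Theorem~\ref{thm:upper} from the next proposition,
whose proof is in Section~\ref{sec:distance}.

\begin{proposition}[Distance preservers]\label{prop:distance}
Let $G$ be an $n$-vertex directed graph with nonnegative lengths and a
source $s$. Let $k\geq1$, $D>0$, and $0<\eta\leq1$. There is a subgraph $H$
with $n(k\log(n+2)/\eta)^{O(k)}$ edges such that
\[
 \dist_{H-F}(s,t)\leq\dist_{G-F}(s,t)+\eta D
\]
for every set $F$ of at most $k$ edges and every $t$ with
$\dist_{G-F}(s,t)\leq D$. For fixed $k$ and $\eta$, it can be constructed
with high probability in polynomial time.
\end{proposition}

We call $H$ a distance preserver \emph{from} $s$. Reversing all edges gives
a distance preserver \emph{to} $s$.

Assume that $\opt(G)<\infty$, since otherwise there is nothing to prove.
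Until Section~\ref{sec:scales}, fix $\eta$ and a positive scale
$D\geq\opt(G)$, and put $\tau=\eta D$. We write $\opt_\ell$ for the optimum
under other costs $\ell$. A \emph{branching} is a vertex-disjoint union of
arborescences. The \emph{dyadic intervals} of $[1,t]$ are the integer
intervals obtained by repeatedly halving it, including $[1,t]$ and the
singletons.

\subsection{Reduction to a branching of cost zero}

An edge \emph{enters} a set if its head is inside and its tail is outside.
The contraction algorithm for arborescences~\cite{cl,edmonds,fulkerson}
produces a laminar family $\cL$ of subsets of $V\setminus\{r\}$ that
contains all singletons. For each $X\in\cL$, it also produces a number
$y_X\geq0$ and an edge $e_X$ entering $X$. These satisfy:
\begin{enumerate}[label=(E\arabic*)]
\item $c(e)\geq\sum_{X:\,e\text{ enters }X}y_X$ for every edge $e$, with
equality for each edge in $Z=\{e_X:X\in\cL\}$.
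\item If $X$ is not a singleton, the edges $e_Y$ of its children $Y$ in $\cL$
form a directed cycle when these children are contracted.
\item The edges $e_X$ of the maximal sets form an arborescence rooted at $r$
when these sets are contracted.
\item $\sum_{X\in\cL}y_X=\opt(G)$.
\end{enumerate}
Laminarity gives $|Z|\leq2n$. We use the usual expansion of the contracted
cycles, with several roots allowed.

\begin{lemma}\label{lem:expand}
Let $X\in\cL$ and $\varnothing\ne M\subseteq X$, or let $X=V$ and
$r\in M\subseteq V$. There is a branching spanning $X$, with root set $M$,
that consists of edges $e_Y$ with $Y\subsetneq X$. It enters each
$Y\in\cL$ with $Y\subseteq X$ exactly once if $Y\cap M=\varnothing$, and
never otherwise.
\end{lemma}
\begin{proof}
Use induction on $X$; singletons are trivial. The children of $V$ are $\{r\}$
and the maximal sets. For a child $Y$ that meets $M$, recurse with roots
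$M\cap Y$. For any other child $Y$, take $e_Y$ and recurse with its head as
the only root. By (E2) or (E3), every child is reached from $M$.
Among the subsets of $Y$, the edge $e_Y$ enters exactly those that contain
its head, and the recursion enters each of the others once.
\end{proof}

An \emph{instance} is a pair $(\ell,T)$ of nonnegative edge lengths and a
spanning branching $T\subseteq Z$. We require that $\ell=0$ on $T$ and that
$T$ has at most $k+1$ roots, one of which is $r$.

\begin{lemma}\label{lem:reduce}
There is a family of at most $(2+1/\eta)^k$ instances with the following
property. For every set $F$ of at most $k$ edges, there are an instance
$(\ell,T)$ in the family and a number $\beta\geq0$ such that
\begin{equation}\label{eq:reduce}
 \beta+\opt_\ell(H-F)\leq\opt(H-F)\leq\beta+\opt_\ell(H-F)+k\tau
\end{equation}
for every spanning subgraph $H\subseteq G$ that contains $Z$.
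\end{lemma}
\begin{proof}
List $\cL$ in a preorder of its inclusion forest. Cut the list greedily into
maximal consecutive \emph{blocks} in which the members other than the first
have total $y$-value at most $\tau$. For each block except the last, these
members and the first member of the next block have total value above
$\tau$. By (E4), there are at most $1+1/\eta$ blocks.

Choose a \emph{representative} vertex in the first set of each block.
Suppose that $X\in\cL$ lies outside a block and contains one of its members.
The descendants of $X$ are consecutive in the list and start at $X$. They
therefore include the first set of the block, so $X$ contains the
representative.

For each choice of at most $k$ blocks, define an instance as follows. Let
$\cB$ consist of their members and all supersets of these members in $\cL$.
Let $M$ consist of $r$ and their representatives. By the previous paragraph,
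the sets in $\cB$ that avoid $M$ have total value at most $k\tau$. Put
\[
 c'(e)=c(e)-\sum_{\substack{X\in\cL\setminus\cB\\ e\text{ enters }X}}y_X\geq0,
 \qquad
 \beta=\sum_{X\in\cL\setminus\cB}y_X.
\]
Let $T$ be the branching of Lemma~\ref{lem:expand} for $V$ and $M$.
By (E1), $c'(T)$ is the total value of the sets in $\cB$ that avoid $M$.
Thus $c'(T)\leq k\tau$. Set $\ell=0$ on $T$ and $\ell=c'$ elsewhere.
Then $\opt_\ell\leq\opt_{c'}\leq\opt_\ell+k\tau$ on every subgraph.

Now fix $F$. For each failed edge with both ends in some set of $\cL$,
choose the block of the smallest such set. No set in $\cL\setminus\cB$
then contains both ends of a failed edge. It remains to prove
\[
 \opt(H-F)=\beta+\opt_{c'}(H-F).
\]
An arborescence enters every set of $\cL$ at least once, so the left side
is at least the right side. Conversely, take an arborescence of $H-F$ that
is optimal for $c'$. Contract the maximal sets of $\cL\setminus\cB$, and
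choose an arborescence within its image. Expand each contracted set by
Lemma~\ref{lem:expand}, from the head of its entering edge.
The added edges lie in $Z\setminus F$. An added edge $e_Y$ enters only
those sets of $\cL$ that lie in $Y$ and contain its head. None of them is
in $\cB$, so $c'(e_Y)=0$. The resulting arborescence enters each set of
$\cL\setminus\cB$ exactly once. Its cost is therefore at most
$\beta+\opt_{c'}(H-F)$.
\end{proof}

\subsection{Arborescences on terminals}

Fix an instance $(\ell,T)$, and let $M$ be the set of roots of $T$.
Fix also a failure set $F$ with $\mu=\opt_\ell(G-F)\leq D$.
Let $V_F$ be the set of heads of the edges in $F\cap T$; it is disjoint from
$M$. The vertices of $M\cup V_F$ are the \emph{terminals}. They are the
roots of $T-F$.

Write $d$ and $d_H$ for the distances under $\ell$ in $G-F$ and $H-F$.
A \emph{terminal tree} is an arborescence rooted at $r$ in the complete
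directed graph on the terminals. It has at most $2k$ edges. We write $d(A)$
and $d_H(A)$ for the sums of the distances over the edges of such a tree $A$.
If $T\subseteq H$, then $T-F$ reaches all other vertices for free, and so
\begin{equation}\label{eq:terminal}
 \opt_\ell(H-F)\leq d_H(A).
\end{equation}

\begin{lemma}\label{lem:terminal}
Some terminal tree $A$ has $d(A)\leq\mu$.
\end{lemma}
\begin{proof}
Consider the arborescences rooted at $r$, in the complete directed graph on
any vertex set containing the terminals, whose $d$-cost is at most $\mu$.
An optimal arborescence of $G-F$ is one of them. Choose one that minimizes
the number of nonterminals plus the number of edges leaving nonterminals.

Suppose that it contains a nonterminal $x$. If $x$ has at most one child,
delete it or bypass it. Otherwise let $z$ be the root of the component of
$T-F$ that contains $x$. Some child $y$ of $x$ does not have $z$ in its
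subtree. Replace $(x,y)$ by $(z,y)$. This keeps an arborescence, and
$d(z,y)\leq d(x,y)$ because $d(z,x)=0$. Both cases contradict minimality.
\end{proof}

Let $H(\ell,T)$ be the union of $Z$ and the distance preservers from and to
each vertex of $M$, for the lengths $\ell$ and the parameters $k,D,\eta$.
This graph does not depend on $F$. For $H\supseteq H(\ell,T)$,
\begin{equation}\label{eq:fixed}
 d_H(u,v)\leq d(u,v)+\tau
 \qquad\text{if }\{u,v\}\cap M\ne\varnothing\text{ and }d(u,v)\leq D.
\end{equation}

\begin{lemma}\label{lem:general}
If $H\supseteq H(\ell,T)$, then $\opt_\ell(H-F)\leq k\mu+2k\tau$.
\end{lemma}
\begin{proof}
Take $A$ from Lemma~\ref{lem:terminal}. Let $\mu'$ be the $d$-cost of its
edges that enter $V_F$. Reattach each vertex of $V_F$ to its nearest
ancestor in $M$. Each new edge costs at most $\mu'$, so the new terminal
tree costs at most $\mu-\mu'+k\mu'\leq k\mu$. All its edges have an end in
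$M$. Apply~\eqref{eq:fixed} and~\eqref{eq:terminal}.
\end{proof}

\subsection{Two failures}

For $k=2$, we enlarge $H(\ell,T)$. Let $T_v$ be the set of descendants of
$v$ in $T$, including $v$. Partition $T$ into heavy paths by continuing from
each vertex to a child with the most descendants~\cite{st}. A path from a
root of $T$ meets at most $1+\log n$ heavy paths.

Consider a heavy path $v_1\to\cdots\to v_t$. The \emph{position} of
$x\in T_{v_1}$ is the largest $i$ with $x\in T_{v_i}$. For a dyadic interval
$I$ of $[1,t]$, let $V_I$ be the set of vertices with position in $I$.
The \emph{center} of $I$ is $v_i$, where $i$ is the first index in the second
half of $I$, or its only index if $|I|=1$. Add to $H(\ell,T)$ the distance
preservers of $G[V_I]$ from and to this center, for every heavy path and
every $I$. Each vertex lies in $O(\log^2n)$ of the sets $V_I$.

\begin{lemma}\label{lem:pair}
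Let $F=\{f_a,f_b\}$ consist of two edges of $T$, with heads $a$ and $b$.
Suppose that $q=d(a,b)\leq D$ and $H\supseteq H(\ell,T)$. Then
\begin{enumerate}[label=(\roman*)]
\item $d_H(a,b)\leq2q+2\tau$, or
\item $d_H(h,b)\leq q+\tau$ for some $h\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (i) fails. Then every path to $b$ in $H-f_b$ of length at most
$q+\tau$ avoids $f_a$, since otherwise its suffix from $a$ would give (i).
Let $Q$ be a shortest path from $a$ to $b$ in $G-F$.

Suppose first that $Q$ has a vertex $x\notin T_b$. Let $h\in M$ be the root
of $T$ above $x$. The path of $T$ from $h$ to $x$ avoids $f_b$ and has
length zero. Hence $\dist_{G-f_b}(h,b)\leq q$. The preserver from $h$ gives
a path to $b$ in $H-f_b$ of length at most $q+\tau$. This path avoids $f_a$,
so (ii) holds.

Suppose next that $Q$ stays in $T_b$. Measure positions along the heavy path
of $b$. Let $i$ be the position of $b$, and let $j\geq i$ be the largest
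position on $Q$, attained at $x$. Let $I$ be the smallest dyadic interval
containing $i$ and $j$, and let $z$ be its center. The position of $z$ lies
in $[i,j]$. The graph $G[V_I]-f_b$ therefore contains $Q$, the path of $T$
from $b$ to $z$, and the path of $T$ from $z$ to $x$.

In this graph, the distance from $z$ to $b$ is at most $q$. As in the first
case, the preserver from $z$ gives $d_H(z,b)\leq q+\tau$.
If the path of $T$ from $b$ to $z$ contains $f_a$, then $d_H(a,z)=0$.
Otherwise $Q$ followed by this path is a walk of length $q$ in $G[V_I]-F$,
and the preserver to $z$ gives $d_H(a,z)\leq q+\tau$.
Either way (i) holds, a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
If $k=2$ and $H\supseteq H(\ell,T)$, then
$\opt_\ell(H-F)\leq\frac32\mu+5\tau$.
\end{lemma}
\begin{proof}
Take $A$ from Lemma~\ref{lem:terminal}. It has at most four edges. If each
has an end in $M$, then $d_H(A)\leq\mu+4\tau$ by~\eqref{eq:fixed}.
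Otherwise $V_F=\{a,b\}$, where $(a,b)$ is an edge of $A$. The parent $h_0$
of $a$ lies in $M$. Put $p=d(h_0,a)$ and $q=d(a,b)$, so that $p+q\leq\mu$.

Replacing $(a,b)$ by $(h_0,b)$ gives a terminal tree of $d_H$-cost at most
$\mu+p+4\tau$. We now find one of $d_H$-cost at most $\mu+q+5\tau$.
In case (i) of Lemma~\ref{lem:pair}, the tree $A$ itself works.
In case (ii), if $h$ is not a descendant of $b$ in $A$, replace $(a,b)$ by
$(h,b)$. The $d_H$-cost is then at most $\mu+4\tau$.

In the remaining case, let $h_1$ be the child of $b$ in $A$ whose subtree
contains $h$. Then $h_1\in M$. Replace $(a,b)$ and $(b,h_1)$ by $(a,h_1)$
and $(h,b)$. The result is a terminal tree. Since
$d(a,h_1)\leq q+d(b,h_1)\leq D$, its $d_H$-cost is at most $\mu+q+4\tau$.

Finally, $\min\{p,q\}\leq\mu/2$, and~\eqref{eq:terminal} gives the lemma.
\end{proof}

\subsection{Cost scales, correctness, and output size}\label{sec:scales}

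\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\eta=\eps/(8k)$. Let $D$ range over the powers of two in $[1/2,2nW]$
that are at least $\opt(G)$. Let $H$ be the union of $H(\ell,T)$ over these
scales and over all instances of Lemma~\ref{lem:reduce}.
There are $O(\log(nW))$ scales and at most $(2+1/\eta)^k$ instances per scale.
Proposition~\ref{prop:distance} gives the stated size and running time.

Let $\alpha=3/2$ if $k=2$, and $\alpha=k$ otherwise. Fix $F$ with
$\opt(G-F)<\infty$, and take the smallest scale $D\geq\opt(G-F)$.
Take the instance and the number $\beta$ that Lemma~\ref{lem:reduce} gives
for $F$. Applied to $G$, inequality~\eqref{eq:reduce} gives
$\beta+\mu\leq\opt(G-F)\leq D$. Applied to $H$, and combined with
Lemma~\ref{lem:general} or~\ref{lem:two}, it gives
\[
 \opt(H-F)\leq\beta+\alpha\mu+4k\tau\leq\alpha\opt(G-F)+\eps D/2.
\]
If $\opt(G-F)>0$, then $D\leq2\opt(G-F)$, and the ratio is at most
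$\alpha+\eps$. If $\opt(G-F)=0$, then $D=1/2$ and $\opt(H-F)<1$.
Positive costs are at least one, so $\opt(H-F)=0$.
\end{proof}

\section{Constructing the distance preservers}\label{sec:distance}

We now prove Proposition~\ref{prop:distance}. The three lemmas below concern
\emph{vertex} failures, and Section~\ref{sec:pass} converts edge failures to
that form. All lengths are nonnegative, and $|P|$ is the length of a walk $P$.

\subsection{Few vertices can be isolated}

Fix a directed graph $G$, a source $s$, numbers $L,\delta>0$, and an offset
$o(x)\in[0,\infty]$ for each vertex. For a vertex set $F$, put
$\val_F(x)=\dist_{G-F}(s,x)+o(x)$. A vertex $x\in X$ is \emph{isolated in
$X$} if some set $F$ of at most $k$ vertices satisfies
\[
 \val_F(x)\leq L
 \qquad\text{and}\qquad
 \val_F(y)>\val_F(x)+\delta\quad\text{for all }y\in X\setminus\{x\}.
\]

\begin{lemma}\label{lem:isolation}
At most $2q(2kq)^k$ vertices are isolated in $X$, where
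$q=\lfloor2L/\delta\rfloor+1$.
\end{lemma}
\begin{proof}
For each isolated $x$, fix a witness $F_x$ and a simple shortest path $P_x$
from $s$ to $x$ in $G-F_x$. Cover $[0,L]$ by $q$ half-open \emph{buckets} of
width $\delta/2$. Let $A_0$ be the set of isolated $x$ for which
$\val_{F_x}(x)$ lies in one given bucket. We prove $|A_0|\leq2(2kq)^k$.

For distinct $x,y\in A_0$, the path $P_y$ meets $F_x$, since $F_x$ isolates
$x$. Let $f(x,y)$ be the last vertex of $P_y$ in $F_x$. Let $t(x,y)$ be the
length of $P_y$ up to this vertex. We refer to such prefix lengths as arrival
times, and use the following fact.
\begin{quote}
$(*)$ Suppose that $P_x$ and $P_y$ both visit $w$, and that the arrival time
of $P_x$ is less than that of $P_y$ plus $\delta/2$. Then $f(x,y)$ lies
strictly after $w$ on $P_y$.
\end{quote}
Indeed, if it does not, then following $P_x$ to $w$ and $P_y$ from $w$
avoids $F_x$. This gives
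$\val_{F_x}(y)<\val_{F_y}(y)+\delta/2<\val_{F_x}(x)+\delta$, which
contradicts the choice of $F_x$.

Define $A_0\supseteq A_1\supseteq\cdots$ as follows. If $A_i$ is nonempty,
averaging gives a vertex $p_i\in A_i$ such that $t(x,p_i)\leq t(p_i,x)$ for
at least half of the other $x\in A_i$. Classify these $x$ by the vertex
$f(p_i,x)$ and the bucket of $t(p_i,x)$. Let $A_{i+1}$ be a largest class,
or the empty set if there is none. Then $|A_i|\leq1+2kq|A_{i+1}|$.
It suffices to show that $A_{k+1}$ is empty.

Suppose that $z\in A_{k+1}$. The vertices $f(z,p_0),\ldots,f(z,p_k)$ lie in
$F_z$, so two of them coincide. Write $w=f(z,p)=f(z,y)$, where $p=p_i$,
$y=p_j$, and $i<j$. Both $y$ and $z$ belong to $A_{i+1}$. Hence $P_y$ and
$P_z$ visit the vertex $g=f(p,y)=f(p,z)$ at times in the same bucket.
By $(*)$ for the pair $(z,y)$, the vertex $w$ lies strictly after $g$ on $P_y$.
Therefore
\[
 t(z,p)\leq t(p,z)<t(p,y)+\delta/2\leq t(z,y)+\delta/2.
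\]
Here $t(z,p)$ and $t(z,y)$ are the arrival times of $P_p$ and $P_y$ at $w$.
By $(*)$ for the pair $(p,y)$, the vertex $g$ lies strictly after $w$ on
$P_y$. This is a contradiction.
\end{proof}

\subsection{Restricting a region without failures}

For an edge set $R$, an \emph{$R$-run} of a walk is a maximal nonempty
sequence of consecutive edges from $R$.

\begin{lemma}\label{lem:region}
Let the edges of an $N$-vertex directed graph with source $s$ be partitioned
into $O$ and $R$. Let $I$ contain the heads of all edges of $R$, and let
$L\geq\pi>0$. There is a set $K\subseteq R$ of size
$|I|(kL\log(N+2)/\pi)^{O(k)}$ with the following property.
Let $F$ be a set of at most $k$ vertices outside $I$. Let $P$ be a walk from
$s$ to $t$ that avoids $F$, has at most $p$ $R$-runs, and satisfies
$|P|+p\pi\leq L$. Then
\[
 \dist_{(O\cup K)-F}(s,t)\leq|P|+p\pi.
\]
\end{lemma}
\begin{proof}
Form $\widehat G$ from $O$ by adding a \emph{jump} $(x,y)$ of length
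$\dist_R(x,y)+\pi$ whenever $x\ne y$ and this length is finite.
Put $h=\lceil\log N\rceil+2$ and $\delta=\pi/(2h)$.
Let $X_0$ be the vertex set. For $0\leq i<h$, obtain $X_{i+1}$ by keeping
each vertex of $X_i$ independently with probability $1/2$.

For $y\in I$, consider isolation in $\widehat G$ with parameters $L,\delta$
and offsets $o(x)=\dist_R(x,y)$. The \emph{list} of $y$ contains each
$x\in X_i\setminus X_{i+1}$ that is isolated in $X_{i+1}\cup\{x\}$, for
$0\leq i<h$. Given $X_i$, whether $x$ is isolated in $X_{i+1}\cup\{x\}$ is
independent of whether $x\in X_{i+1}$. The expected number of entries from
level $i$ thus equals the expected number of isolated vertices in $X_{i+1}$.
Lemma~\ref{lem:isolation} bounds this number.

With probability at least $1/4$, the set $X_h$ is empty and the total list
size is at most twice its expectation. Fix such an outcome. For every vertex
$x$, fix a shortest-path tree from $x$ in $R$. For each $y\in I$ and each
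$x\ne y$ in its list, put into $K$ the edge entering $y$ in the tree of $x$.
This gives the size bound.

Fix $F$, and write $\hat d(v)=\dist_{\widehat G-F}(s,v)$. Replacing runs by
jumps shows that $\hat d(t)\leq|P|+p\pi$. We prove
\[
 \dist_{(O\cup K)-F}(s,v)\leq\hat d(v)
 \qquad\text{whenever }\hat d(v)\leq L,
\]
by induction on the finitely many values of $\hat d$. Take a shortest path
to $v$ in $\widehat G-F$. If it has no jump, we are done. Otherwise let
$(x_0,y)$ be its last jump. We maintain a counter $j$, vertices $x\in X_j$
and $w$, and a walk $Q$ in $K$ from $w$ to $y$, such that
\begin{equation}\label{eq:invariant}
 \hat d(x)+\dist_R(x,w)+|Q|\leq\hat d(y)-\pi+j\delta.
\end{equation}
Initially $j=0$, $x=x_0$, and $w=y$. Since $X_h$ is empty, we always have
$j<h$. So the right side is at most $\hat d(y)-\pi/2\leq L$.

While $x\ne w$, we have $w\in I$, and we take one of two steps.
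If $x$ is in the list of $w$, prepend to $Q$ the edge entering $w$ in the tree
of $x$, and move $w$ to its tail. Otherwise let $i\geq j$ be the index with
$x\in X_i\setminus X_{i+1}$. The set $F$ does not isolate $x$ in
$X_{i+1}\cup\{x\}$, so some $x'\in X_{i+1}$ satisfies
\[
 \hat d(x')+\dist_R(x',w)\leq\hat d(x)+\dist_R(x,w)+\delta.
\]
Replace $x$ by $x'$ and increase $j$ by one.

Both steps preserve~\eqref{eq:invariant}. The second occurs fewer than $h$
times, and the first moves toward the root of a tree. Hence the process ends,
with $x=w$ and $\hat d(w)+|Q|<\hat d(y)\leq\hat d(v)$. The induction
hypothesis gives a path to $w$ in $(O\cup K)-F$ of length at most $\hat d(w)$.
The walk $Q$ avoids $F$, since its vertices after $w$ lie in $I$. Append $Q$
and then the part of the original path after $y$. The total length is at most
$\hat d(v)$.
\end{proof}

\subsection{An order with few backward crossings}

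A \emph{gap} of a vertex order lies between two consecutive vertices. An edge
\emph{crosses it backward} if its tail is after the gap and its head is before
it. The next lemma covers such edges by a random edge set and a few groups of
vertices that remain close after failures.

\begin{lemma}\label{lem:order}
Let $G$ have $N$ vertices, with $N$ sufficiently large, and lengths $\ell$.
Let $\Delta>0$. For some $\Lambda=O(\log^4N)$, there are random edge sets $S$
and $K_0$ such that:
\begin{enumerate}[label=(\alph*)]
\item $|K_0|\leq\Lambda N$.
\item $\Pr[e\in S]\leq\Lambda(\ell(e)/\Delta+N^{-2})$ for every edge $e$.
\item With probability at least $7/8$, we also obtain a vertex order with the
following property. For every gap and every set $F$ of at most $k$ vertices,
there are at most $k\Lambda$ vertex sets, called \emph{groups}. Every edge
outside $S$ that crosses the gap backward has its head in a group. Distinct
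vertices $u,v$ of one group satisfy $\dist_{K_0-F}(u,v)\leq\Lambda\Delta$.
\end{enumerate}
\end{lemma}

The proof uses the directed low-diameter decomposition
of~\cite[Lemma 1.2]{bnw}, in the following form. Given a directed graph on $2N$
vertices, it finds a random set of \emph{cut edges} in polynomial time.
Any two vertices in one strongly connected component (SCC) of the remaining
graph are within distance $\Delta$ of each other, in both directions, in the
input graph. An edge of length $a$ is cut with probability at most
$\rho(a/\Delta+N^{-2})$, where $1\leq\rho=O(\log^2N)$. The cited lemma has
integer lengths. Our form follows by rounding lengths up to multiples of
$\Delta/N^2$.

\begin{proof}
Put $t=\lceil\log N\rceil$ and $\gamma=1/(28\rho)$. We assume $N\geq1/\gamma$.

\emph{One level.}
Let $U$ be a nonempty vertex set. Give every vertex of $G$ the weight
$x(v)=\gamma/N$. The \emph{split graph} has an edge $v^-\to v^+$ of length
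$\Delta x(v)$ for each vertex, and an edge $u^+\to v^-$ of length $\ell(u,v)$
for each edge of $G$. Let $J$ be the undirected graph on $U$ with no edges.

Repeat the following step while possible. Find $u,v\in U$ at distance more than
$2t$ in $J$, such that the split graph has paths of length at most $\Delta$
from $u^-$ to $v^-$ and back. Add the edge $uv$ to $J$. Call the corresponding
two simple paths of $G$ its \emph{circuit}. Multiply the weight of each vertex
of the circuit by $1+\gamma$.

Just before this multiplication, each vertex of the circuit has weight at most
one, and their total weight is at most two. Thus every vertex lies on at most
\[
 \kappa=1+\log_{1+\gamma}(N/\gamma)=O(\log^3N)
\]
circuits. The graph $J$ has no cycle of length at most $2t$. By the Moore
bound, it has at most $|U|^{1+1/t}+|U|\leq3|U|$ edges. The final total weight
is therefore at most $\gamma+6\gamma|U|\leq7\gamma|U|$.

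Apply the decomposition to the final split graph. Let $U'$ be the set of $v$
whose edge $v^-\to v^+$ is cut, and let $S'$ be the set of cut edges of $G$.
Every weight is at least $N^{-2}$, so
\[
 \mathbb E|U'|\leq2\rho\cdot7\gamma|U|=|U|/2.
\]
By the stopping rule, two vertices of $U$ in the same SCC of $G-S'-U'$ are
within distance $2t$ in $J$.

\emph{The hierarchy.}
Put $h=t+3$ and $U_0=V(G)$. For $0\leq i<h$, apply the construction to $U_i$,
and call its outputs $U_{i+1},S_i,J_i$. If $U_i$ is empty, let all three be
empty. Let $S=\bigcup_iS_i$, and let $K_0$ be the union of all circuits.
A circuit has at most two edges entering any vertex, so
$|K_0|\leq2\kappa hN$. This proves (a), and a union bound over the levels
proves (b). Since $\mathbb E|U_h|\leq1/8$, the set $U_h$ is empty with
probability at least $7/8$. Assume that it is.

For $-1\leq i<h$, obtain $G_i$ from $G-S$ by deleting every edge with head in
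$U_{i+1}\cup\cdots\cup U_h$. These graphs increase with $i$, from the edgeless
graph $G_{-1}$ to $G_{h-1}=G-S$. Order the SCCs of $G_{h-1}$ topologically.
Within each SCC of $G_i$, order the SCCs of $G_{i-1}$ topologically, and
continue down to single vertices. Every SCC of every $G_i$ is then an interval.

\emph{The groups.}
Fix a gap and a set $F$. For each $i\geq0$, at most one SCC $C_i$ of $G_i$ has
vertices on both sides of the gap. Every vertex of $C_i$ has an incoming edge
in $G_i$, so $C_i$ avoids $U_{i+1}\cup\cdots\cup U_h$. In particular, $C_i$
lies in one SCC of $G-S_i-U_{i+1}$.

Let $(u,v)\notin S$ cross the gap backward. Its ends lie in one SCC of
$G_{h-1}$. Take the smallest $i$ for which they lie in one SCC of $G_i$.
Then $i\geq0$, and this SCC is $C_i$. By the choice of the order, $(u,v)$ is
not an edge of $G_{i-1}$. Hence $v\in U_i\cup\cdots\cup U_h$, and so
$v\in U_i\cap C_i$.

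For each nonempty set $U_i\cap C_i$, take a breadth-first tree in $J_i$ of depth
at most $2t$ that contains it. Delete the at most $k\kappa$ tree edges whose
circuits meet $F$. Take the remaining components as groups. This gives at most
$h(k\kappa+1)$ groups in all. Two vertices of a group are joined by at most $4t$
surviving tree edges. Each of these edges supplies paths in $K_0-F$ of length at
most $\Delta$ in both directions. This proves (c).
\end{proof}

\subsection{The left-to-right pass}\label{sec:pass}

\begin{proof}[Proof of Proposition~\ref{prop:distance}]
If $n$ is below an absolute constant, take $H=G$. Otherwise we describe a random
subgraph that satisfies the required inequality with probability at least $5/8$
for each fixed pair $(F,t)$. There are at most $n^{2k+1}$ pairs. The union of
$O(k\log n)$ independent samples then works for all of them with high
probability.

\emph{Vertex failures.}
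For each vertex $v$, add $8k$ new vertices, each with an edge of length zero
to $v$. Redirect each original edge entering $v$ to one of them, uniformly and
independently. Let $G'$ be the resulting graph, on $N=(8k+1)n$ vertices.

Fix $F$ and a simple shortest path $P$ from $s$ to $t$ in $G-F$, with
$|P|\leq D$. Let $F'$ be the set of new heads of the edges of $F$. The image of
$P$ in $G'$ avoids $F'$ with probability at least $7/8$. Conversely, every walk
from $s$ to $t$ in $G'-F'$ gives a walk of the same length in $G-F$.

\emph{The subgraph.}
Take $\Lambda\geq4\lceil\log N\rceil$ as in Lemma~\ref{lem:order}, and put
\[
 B=k\Lambda,\quad
 \Delta=\frac{\eta D}{16B^3},\quad
 \lambda=\frac{\eta\Delta}{32B},\quad
 p=1+\frac{2D}{\lambda}+4B,\quad
 \pi=\frac{\eta D}{4Bp}.
\]
Apply that lemma to $G'$. If it gives no order, return the edgeless subgraph.
Otherwise number the vertices $1,\ldots,N$ in this order.

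Form a graph $G^+$ with two kinds of edges. Its \emph{main} edges are those of
$G'$, with $\lambda$ added to the length of each edge of $S$. For every vertex
$v$, add a \emph{twin} $v^*$. The \emph{auxiliary} edges are a copy of $K_0$ on
the twins, with the original lengths, together with edges $v\to v^*$ of length
$\lambda$ and $v^*\to v$ of length zero. Let $F^+$ consist of $F'$ and its twins.

We define a set $K_I$ of main edges for each dyadic interval $I$ of $[1,N]$, in
order of left endpoints. For $1\leq a\leq N+1$, let $G^+_a$ consist of
\begin{itemize}
\item all auxiliary edges,
\item all main edges with head at least $a$, and
\item the sets $K_{I'}$ for all dyadic intervals $I'\subseteq[1,a-1]$.
\end{itemize}
For $I=[a,b]$, let $R_I$ be the set of main edges with head in $I$, and let
$O_I$ be the rest of $G^+_a$. Obtain $K_I\subseteq R_I$ from
Lemma~\ref{lem:region}, with $2k$ failures, $L=3D$, and the above $\pi$.
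Then $G^+_1=G^+$ and $O_I\cup K_I\subseteq G^+_{b+1}$.

Return the edges of $G$ that correspond to edges of $K_0$ or of some $K_I$.
The intervals have total size $O(N\log N)$, and
$D/\pi=(k\log n/\eta)^{O(1)}$. This gives the size bound. For fixed $k$,
isolation can be tested by trying all failure sets, so the construction takes
polynomial time.

\emph{One interval.}
Put $d_a=\dist_{G^+_a-F^+}(s,t)$. We claim that if a dyadic interval $I=[a,b]$
avoids $F'$ and $d_a\leq2D$, then
\begin{equation}\label{eq:step}
 d_{b+1}\leq d_a+\frac{\eta D}{2B}.
\end{equation}
Let $Q$ be a simple path attaining $d_a$. For the failure set $F'$, the at most
two gaps that bound $I$ have at most $2B$ groups. Scan $Q$ from $s$. On reaching
a vertex $u$ in some group, let $u'$ be the last vertex of $Q$ in that group.
If $u'\ne u$, replace the subpath from $u$ to $u'$ by a path through the twins
that avoids $F^+$ and has length at most $\lambda+\Lambda\Delta\leq2B\Delta$.
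Resume the scan after $u'$.

No group is used twice. The new walk $Q'$ therefore has length at most
$d_a+4B^2\Delta$. At most $2B$ of its main edges have a head in a group, since
each such edge enters one of the vertices $u$.

We next count the $R_I$-runs of $Q'$. Consider the edges after one run, up to and
including the first edge of the next. Either they include an edge $v\to v^*$, or
they are main edges that leave $I$ and return to it. In the second case, one of
them crosses a gap bounding $I$ backward. That edge lies in $S$ or has its head in
a group. The path $Q$ has at most $2D/\lambda$ edges that lie in $S$ or have the
form $v\to v^*$. The replacements add at most $2B$ edges of the latter form.
Thus $Q'$ has at most $1+2D/\lambda+4B=p$ runs. Lemma~\ref{lem:region} gives
\[
 d_{b+1}\leq d_a+4B^2\Delta+p\pi=d_a+\frac{\eta D}{2B},
\]
where the lemma applies because this quantity is at most $3D$.
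This proves~\eqref{eq:step}.

\emph{All intervals.}
By Lemma~\ref{lem:order}(b), the image of $P$ has at most $2BD/\Delta$ edges of
$S$ in expectation. Their added length has expectation at most $\eta D/16$.
It is at most $\eta D/2$ with probability at least $7/8$. Hence, with probability
at least $5/8$, we obtain an order and have $d_1\leq|P|+\eta D/2$.

Partition $[1,N]\setminus F'$ into at most $2(k+1)\lceil\log N\rceil\leq B$
dyadic intervals. Move through $[1,N]$ from left to right. At a vertex $a\in F'$,
we have $d_{a+1}\leq d_a$, since no surviving path enters $a$. At each interval,
apply~\eqref{eq:step}. Throughout, the distance is at most
$|P|+\eta D\leq2D$. So $d_{N+1}\leq|P|+\eta D$.

Finally, identify each twin with its vertex. A path in $G^+_{N+1}-F^+$ then gives
a walk in the returned subgraph that avoids $F$ and is no longer.
\end{proof}

\section{Conclusion}

Exact preservers for minimum-cost arborescences need quadratically many edges as
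soon as two edges may fail. For polynomially bounded costs, a constant ratio is
possible with near-linear size for every fixed number of failures. For two
failures, the boundary between these regimes is the ratio $3/2$.

For $k\geq3$, the value of $\alpha_k$ lies between $\Omega(\log k)$ and $k$ and
remains open. The proof of Lemma~\ref{lem:two} uses the fact that at most one edge
of a terminal tree joins two heads of failed edges. With more failures, several
such edges must be replaced together. We also leave open the size needed at ratio
exactly $3/2$, and whether the dependence on $W$ can be removed.

\end{document}
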